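\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lat}{\mathcal{L}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclarePairedDelimiter\inner{\langle}{\rangle}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\ball}[2]{N_{\leq #1}(#2)}
\newcommand{\sphere}[2]{N_{= #1}(#2)}

\begin{document}

\title{An asymptotically sharp reverse Minkowski theorem\\ for integral lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every integral lattice $\lat \subset \R^n$ satisfies
\[
  |\{\vec{y} \in \lat : \|\vec{y}\|^2 \leq k\}| \leq \Big((2e+o(1))\,\frac{n}{k}\Big)^k
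\]
for positive integers $k$, where the $o(1)$ term vanishes as $k/n \to 0$. The constant $2e$ is optimal, and the bound is roughly the square root of that of Regev and Stephens-Davidowitz. For constant $k$ and large $n$, the maximum is attained exactly by $\Z^n$. We also show that $\Z^n$ maximizes the Gaussian mass $\sum_{\vec{y} \in \lat} \exp(-\tau\|\vec{y}\|^2)$ to first order as $\tau \to \infty$, uniformly in $n$, and exactly once $\tau \geq 0.99 \log n + O(1)$.
\end{abstract}

\section{Introduction}

A lattice $\lat \subset \R^n$ is \emph{integral} if the inner product of any two of its vectors is an integer. For a positive integer $k$, let $\sphere{k}{\lat}$ count the vectors of $\lat$ with squared length exactly $k$, and let $\ball{k}{\lat}$ count those with squared length at most $k$. Regev and Stephens-Davidowitz~\cite{RS26} proved that every integral lattice satisfies
\begin{equation}
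\label{eq:RS}
  \sphere{k}{\lat} \leq 2\binom{n+2k-2}{2k-1}
  \qquad\text{and}\qquad
  \ball{k}{\lat} \leq 2\binom{n+2k-1}{2k-1} - 1 \; .
\end{equation}
When $k$ is much smaller than $n$, these bounds behave like $(n/k)^{2k}$, while the number of such vectors in $\Z^n$ behaves like $(n/k)^k$. For constant $k$ they obtained the right exponent, $\ball{k}{\lat} \leq (2^k (k-1)! + o(1))\, n^k$, and they asked whether the factor of two can be saved for all $k$.

Our main result answers this question, and it also determines the exact maximum for constant $k$ and large $n$.

\begin{theorem}
\label{thm:main}
There is a universal constant $C$ such that every integral lattice $\lat \subset \R^n$ and every positive integer $k$ satisfy
\begin{equation}
\label{eq:all_k}
  \ball{k}{\lat} \leq C^{\min\{k,n\}} \cdot \ball{k}{\Z^n} \; .
\end{equation}
In fact, if $k \leq n$, then
\begin{equation}
\label{eq:sharp}
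  \ball{k}{\lat} \leq \Big(\frac{2en}{k}\Big)^k \exp\big(Ck\,(k/n)^{1/90}\big) \; .
\end{equation}
Moreover, for each $k$ there is an $n_0(k)$ such that for $n \geq n_0(k)$,
\begin{equation}
\label{eq:exact}
  \sphere{k}{\lat} \leq \sphere{k}{\Z^n}
  \qquad\text{and}\qquad
  \ball{k}{\lat} \leq \ball{k}{\Z^n} \; .
\end{equation}
\end{theorem}

To compare Eq.~\eqref{eq:sharp} with $\Z^n$, count the vectors with entries in $\{-1,0,1\}$. This gives
\[
  \sphere{k}{\Z^n} \geq 2^k \binom{n}{k} \geq \Big(\frac{2en}{k}\Big)^k \cdot \frac{\exp(-k^2/n)}{e\sqrt{k}} \; .
\]
So the constant $2e$ cannot be lowered, and for $k \leq n^{1/91}$ the bound is within a factor $O(\sqrt{k})$ of the truth. Eq.~\eqref{eq:exact} replaces the constant $2^k(k-1)!$ of~\cite{RS26} by the optimal $2^k/k!$. It needs some lower bound on $n$, since $E_8$ has more vectors of squared length at most $2$ than $\Z^8$ does.

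The first two bounds come from an estimate for the \emph{Gaussian mass}
\[
  \Theta_\lat(\tau) := \sum_{\vec{y} \in \lat} \exp(-\tau \|\vec{y}\|^2) \; .
\]
It is asked in~\cite{RS26} whether $\Theta_\lat(\tau) \leq \Theta_{\Z^n}(\tau)$ for all integral $\lat$ and all $\tau > 0$. We do not prove this in full, but we prove the following.

\begin{theorem}
\label{thm:gaussian}
There is a universal constant $C$ such that for every integral lattice $\lat \subset \R^n$ and every $\tau > 0$, with $\tau^* := \max\{\tau, \pi^2/\tau\}$,
\begin{equation}
\label{eq:gaussian_approx}
  \Theta_\lat(\tau) \leq \Theta_{\Z^n}(\tau) \cdot \exp\big(Cn e^{-91\tau^*/90}\big) \; .
\end{equation}
Moreover, if $\tau^* \geq 0.99 \log n + C$, then $\Theta_\lat(\tau) \leq \Theta_{\Z^n}(\tau)$.
\end{theorem}

Since $\log \Theta_{\Z^n}(\tau) \approx 2ne^{-\tau}$ for large $\tau$, the error in Eq.~\eqref{eq:gaussian_approx} is of lower order, uniformly in $n$. The exact inequality covers parameters at which the mass is as large as $\exp(\Omega(n^{0.01}))$. We have not tried to optimize the numerical exponents.

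\subsection{Some context: reverse Minkowski theorems}

Every sublattice of an integral lattice has determinant at least one. For all lattices with this weaker property, the reverse Minkowski theorem, conjectured by Dadush and proved in~\cite{RS24}, gives $\Theta_\lat(\tau) \leq 3/2$ for some $\tau = O(\log^2 n)$. Letwin, Reis, and Rothvoss~\cite{LRR26} recently obtained $\tau = (2\pi e + o(1))\log n$. (They note that the order $\log n$ also follows from work of Bizeul and of Paouris and Pathak.) For integral lattices, \cite{RS26} gives $\tau = (2+o(1)) \log n$. Theorem~\ref{thm:gaussian} lowers this to $\log n + O(1)$, and shows that for large $n$ the worst integral lattice is $\Z^n$.

The exact inequality $\Theta_\lat(\tau) \leq \Theta_{\Z^n}(\tau)$ was proved in~\cite{RS24} for $\tau^* \geq (n+2)/2$, again in the larger class. It is known for all $\tau$ in several families of unimodular lattices. Kominers proved it in rank at most $32$~\cite{Kom26b} and for lattices built from binary self-dual codes~\cite{Kom26c}, and Shi, Dai, and Sol\'e proved it for extremal lattices~\cite{SDS26}. As for point counting, the maximum of $\ball{2}{\lat}$ was determined in~\cite{RS26}. Kominers~\cite{Kom26a} classified the cases of equality in the first bound of Eq.~\eqref{eq:RS}, and asked for the true maximum of $\sphere{k}{\lat}$ for fixed $k \geq 3$. Eq.~\eqref{eq:exact} answers this for large $n$.

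Our proofs use several known ideas. The positivity of the kernels $\inner{\vec{x},\vec{y}}^m$ is classical~\cite{Sch42}, and it underlies the theory of Delsarte, Goethals, and Seidel~\cite{DGS75} from which Eq.~\eqref{eq:RS} is derived. The heat flow calculation in Section~\ref{sec:proof} is that of Bakry and \'Emery~\cite{BE85}, carried out along a Brownian bridge as in the F\"ollmer drift method (see~\cite{Leh13}). Functional inequalities on the dual torus also appear in~\cite{LRR26}, where they are obtained differently. The new ingredient here is Lemma~\ref{lem:poincare}, which turns integrality into a nearly sharp Poincar\'e-type inequality. Section~\ref{sec:constant_k} is in the spirit of the inductive argument of Balla, Dr\"axler, Keevash, and Sudakov~\cite{BDKS18}, with their use of Ramsey's theorem replaced by a decomposition into pieces of small covariance (compare~\cite{Eld20}).

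\section{Proof of Eqs.~\eqref{eq:all_k} and~\eqref{eq:sharp}}
\label{sec:proof}

We may assume that $\lat$ has full rank, by adding a copy of $\Z^r$ in the orthogonal complement of its span. We write $\lat^*$ for the dual lattice. In this section and the next, all implied constants are universal. The quantity that we bound is the mean squared length under the discrete Gaussian,
\[
  V_\lat(\tau) := -\frac{d}{d\tau} \log \Theta_\lat(\tau) = \frac{1}{\Theta_\lat(\tau)} \sum_{\vec{y} \in \lat} \|\vec{y}\|^2 e^{-\tau\|\vec{y}\|^2} \; .
\]

\begin{theorem}
\label{thm:moment}
For every integral lattice $\lat \subset \R^n$ and every $\tau \geq 1/2$,
\[
  V_\lat(\tau) \leq 2ne^{-\tau}\big(1 + O(e^{-\tau/90})\big) \; .
\]
\end{theorem}

We will use two crude bounds. First, the Poisson summation formula gives
\begin{equation}
\label{eq:poisson}
  \Theta_\lat(\tau) = (\pi/\tau)^{n/2} \det(\lat)^{-1}\, \Theta_{\lat^*}(\pi^2/\tau) \; .
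\end{equation}
Hence $\tau^{n/2}\Theta_\lat(\tau)$ is non-decreasing, that is, $V_\lat(\tau) \leq n/(2\tau)$. It therefore suffices to prove Theorem~\ref{thm:moment} for $\tau$ above a large constant. Second, if $x := e^{-\tau/2} \leq 1/2$, then Eq.~\eqref{eq:RS} gives
\begin{equation}
\label{eq:crude}
  \Theta_\lat(\tau) \leq 1 + \sum_{k \geq 1} \binom{n+2k-2}{2k-1} x^{2k-1} \leq (1-x)^{-n} \leq \exp(2ne^{-\tau/2}) \; .
\end{equation}

\subsection{An inequality for periodic functions}

Integrality will enter through the fact that a certain power series with non-negative coefficients has period $2\pi i$. The next lemma says that such a series grows nearly as fast as $e^s$.

\begin{lemma}
\label{lem:series}
Let $A(s) = \sum_{j \in \Z} a_j e^{js}$ be a finite sum with real coefficients such that $A^{(m)}(0) \geq 0$ for all $m \geq 0$, and let $\beta \geq 10$. Then
\begin{enumerate}
  \item[(i)] $A'(0) \leq (2 + O(e^{-\beta/15}))\, e^{-\beta} A(\beta)$; and
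  \item[(ii)] if $a_0 = 0$, then $A'(\beta) \geq (1 - O(e^{-\beta/15}))\, A(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A(\beta) = 1$. The Taylor coefficients are non-negative, so $|A(s)| \leq 1$ for all complex $s$ with $|s| \leq \beta$. This disc contains the segments $\pm(\beta-1) + i[-\pi,\pi]$. Computing Fourier coefficients along them gives
\begin{equation}
\label{eq:coefficients}
  |a_j| \leq e^{-(\beta-1)|j|} \; .
\end{equation}
Let $w_m := A^{(m)}(0)\beta^m/m! \geq 0$, so that $\sum_m w_m = 1$ and $\sum_m (m/\beta) w_m = A'(\beta)$. For $m \geq 1$, and also for $m = 0$ when $a_0 = 0$, we have
\[
  w_m = a_1 \frac{\beta^m}{m!} + a_{-1}\frac{(-\beta)^m}{m!} + \delta_m \; ,
  \qquad\text{where}\qquad
  \delta_m := \sum_{|j| \geq 2} a_j \frac{(j\beta)^m}{m!} \; .
\]

We truncate at $M := \floor{3\beta/2}$, which separates the frequencies $\pm 1$ from the others. For $j \geq 2$,
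\[
  \sum_{m \leq M} \frac{(j\beta)^m}{m!} \leq (2j/3)^{M} e^{3\beta/2} \leq (4e/3)^{3\beta/2}\, e^{3(j-2)\beta/4} \; ,
\]
where we used $j/2 \leq e^{(j-2)/2}$. Since $\frac{3}{2}\log(4e/3) < 2 - 1/15$, Eq.~\eqref{eq:coefficients} yields
\[
  \sum_{m \leq M} |\delta_m| \leq 2e^{2-2\beta}(4e/3)^{3\beta/2} \sum_{j \geq 2} e^{-(\beta/4-1)(j-2)} = O(e^{-\beta/15}) \; .
\]
In the other direction,
\begin{equation}
\label{eq:tail}
  \sum_{m \geq M} \frac{\beta^m}{m!} \leq (2/3)^M e^{3\beta/2} = O(e^{0.9\beta}) \; .
\end{equation}

For (i), these estimates and $|a_{\pm 1}| \leq e^{1-\beta}$ give
\[
  1 \geq \sum_{m \leq M,\ m \text{ odd}} w_m \geq (a_1 - a_{-1}) \sinh \beta - O(e^{-\beta/15}) \; ,
\]
and Eq.~\eqref{eq:coefficients} gives $A'(0) = a_1 - a_{-1} + O(e^{-2\beta})$.

For (ii), we discard non-negative terms to get
\[
  A'(\beta) - 1 \geq \sum_{m \leq M} (m/\beta - 1)\, w_m \; .
\]
Here $|m/\beta - 1| \leq 1$, so the $\delta_m$ contribute $O(e^{-\beta/15})$. The two full series $\sum_{m \geq 0} (m/\beta-1)(\pm\beta)^m/m!$ equal $0$ and $-2e^{-\beta}$, and by Eq.~\eqref{eq:tail} truncation changes each by $O(e^{0.9\beta})$. So $a_1$ and $a_{-1}$ contribute $O(e^{-\beta/10})$.
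\end{proof}

Let $\T := \R^n/2\pi\lat^*$. We regard functions on $\T$ as periodic functions on $\R^n$. Their Fourier series involve the characters $e^{i\inner{\vec{y},\vec{z}}}$ with $\vec{y} \in \lat$. All norms of matrices and tensors below are Hilbert--Schmidt norms.

\begin{lemma}
\label{lem:poincare}
Let $\lat$ be integral, let $F : \T \to \R$ be smooth, and let $\vec{Z}$ be a Gaussian vector with any mean and with covariance $\beta I$, where $\beta \geq 10$. Then
\begin{align}
  \|\E \nabla F(\vec{Z})\|^2 &\leq \big(2 + O(e^{-\beta/15})\big)\, e^{-\beta}\, \E F(\vec{Z})^2 \; , \label{eq:mean_gradient}\\
  \E\|\nabla^2 F(\vec{Z})\|^2 &\geq \big(1 - O(e^{-\beta/15})\big)\, \E \|\nabla F(\vec{Z})\|^2 \; . \label{eq:hessian}
\end{align}
\end{lemma}

\begin{proof}
After translating $F$, we may assume that $\vec{Z}$ is centered. By approximation, we may assume that $F(\vec{z}) = \sum_{\vec{y} \in \lat} \widehat{F}(\vec{y}) e^{i\inner{\vec{y},\vec{z}}}$ is a finite sum. Put $c_{\vec{y}} := \widehat{F}(\vec{y}) e^{-\beta\|\vec{y}\|^2/2}$ and
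\[
  A(s) := \sum_{\vec{x},\vec{y} \in \lat} c_{\vec{x}} \overline{c_{\vec{y}}}\, e^{s\inner{\vec{x},\vec{y}}} \; .
\]
Because $\lat$ is integral, $A$ has the form required in Lemma~\ref{lem:series}. Furthermore,
$A^{(m)}(0) = \|\sum_{\vec{y}} c_{\vec{y}}\, \vec{y}^{\otimes m}\|^2 \geq 0$. From $\E e^{i\inner{\vec{x},\vec{Z}}} = e^{-\beta\|\vec{x}\|^2/2}$ we find
\[
  A'(0) = \|\E\nabla F\|^2, \quad A(\beta) = \E F^2, \quad A'(\beta) = \E\|\nabla F\|^2, \quad A''(\beta) = \E\|\nabla^2 F\|^2 \; .
\]
Now apply part (i) of Lemma~\ref{lem:series} to $A$ and part (ii) to $A'$.
\end{proof}

\subsection{The heat kernel}

Integrals below are over $\T$ with its uniform probability measure. For $t > 0$, let
\[
  g_t(\vec{z}) := \sum_{\vec{y} \in \lat} e^{-t\|\vec{y}\|^2} e^{i\inner{\vec{y},\vec{z}}} \; .
\]
This is the density of a centered Gaussian with covariance $2tI$, reduced modulo $2\pi\lat^*$. In other words, if $\gamma_\beta$ denotes the centered Gaussian density on $\R^n$ with covariance $\beta I$, then
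\begin{equation}
\label{eq:periodization}
  g_t(\vec{z}) = \det(2\pi\lat^*) \sum_{\vec{w} \in 2\pi\lat^*} \gamma_{2t}(\vec{z}-\vec{w}) \; .
\end{equation}
We have $0 < g_t \leq \Theta_\lat(t)$ and $\partial_t g_t = \Delta g_t$. Write $u_t := \log g_t$. Direct differentiation gives the standard identities
\begin{equation}
\label{eq:bochner}
  (\partial_t - \Delta)(g_t u_t) = -g_t\|\nabla u_t\|^2
  \qquad\text{and}\qquad
  (\partial_t - \Delta)(g_t\|\nabla u_t\|^2) = -2g_t\|\nabla^2 u_t\|^2 \; .
\end{equation}

\begin{claim}
\label{clm:entropy}
For $t \geq 5$, we have $\int g_t u_t \leq (1 + O(e^{-2t/15}))\, ne^{-2t}$.
\end{claim}

\begin{proof}
Apply Eq.~\eqref{eq:mean_gradient} to $F = \partial_i u_t$, with $\vec{Z}$ centered and $\beta = 2t$. Integration by parts gives $\int g_t\, \partial_i F = -\int g_t F^2$, so
\[
  \Big(\int g_t F^2\Big)^2 \leq \big(2 + O(e^{-2t/15})\big)\, e^{-2t} \int g_t F^2 \; .
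\]
Dividing and summing over $i$, we get $\int g_t\|\nabla u_t\|^2 \leq (2 + O(e^{-2t/15}))\, ne^{-2t}$. By Eq.~\eqref{eq:bochner}, the left-hand side equals $-\frac{d}{dt}\int g_t u_t$. Since $g_t \to 1$ uniformly as $t \to \infty$, integrating from $t$ to $\infty$ proves the claim.
\end{proof}

The next claim is an instance of Herbst's argument (see~\cite{BGL14}). It uses Gross's logarithmic Sobolev inequality~\cite{Gro75}, which states that a Gaussian vector with covariance $\beta I$ satisfies
\[
  \E[F^2\log F^2] - \E[F^2]\log\E[F^2] \leq 2\beta\, \E\|\nabla F\|^2 \; .
\]

\begin{claim}
\label{clm:herbst}
For all $t, \lambda > 0$, we have $\log \int g_t^{1+\lambda} \leq \lambda \int g_t u_t + \lambda^2 n/2$.
\end{claim}

\begin{proof}
By Eq.~\eqref{eq:periodization}, $g_t(\vec{z}) e^{\|\vec{z}\|^2/(4t)}$ is a positive combination of exponentials of linear functions, and so it is log-convex. Hence $\Delta u_t \geq -n/(2t)$, and
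\[
  (1+\lambda)\int g_t^{1+\lambda}\|\nabla u_t\|^2 = -\int g_t^{1+\lambda}\Delta u_t \leq \frac{n}{2t}\int g_t^{1+\lambda} \; .
\]
Let $R(\lambda) := \log\int g_t^{1+\lambda}$. Gross's inequality with $F = g_t^{\lambda/2}$ and $\beta = 2t$ now gives $\lambda R'(\lambda) - R(\lambda) \leq \lambda^2 n/2$, that is, $(R(\lambda)/\lambda)' \leq n/2$. Finally, $R(\lambda)/\lambda \to \int g_t u_t$ as $\lambda \to 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moment}}

Fix a large $\tau$. For $0 < t < \tau$, let $\mu_t := g_t\, g_{\tau-t}/\Theta_\lat(\tau)$. By Parseval's identity this is a probability density. (It describes the position at time $t$ of a Brownian loop on $\T$ of duration $\tau$.) Define
\[
  H(t) := \int \mu_t u_t
  \qquad\text{and}\qquad
  J(t) := \int \mu_t \|\nabla u_t\|^2 \; .
\]
For any smooth family of functions $f_t$ we have $\frac{d}{dt}\int g_{\tau-t} f_t = \int g_{\tau-t}(\partial_t - \Delta) f_t$. So Eq.~\eqref{eq:bochner} gives
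\[
  H'(t) = -J(t)
  \qquad\text{and}\qquad
  J'(t) = -2\int \mu_t\|\nabla^2 u_t\|^2 \; .
\]
At the midpoint, Parseval's identity and the inequality $x\log x \geq x-1$ give
\[
  J(\tau/2) = \frac{\int\|\nabla g_{\tau/2}\|^2}{\Theta_\lat(\tau)} = V_\lat(\tau)
  \qquad\text{and}\qquad
  H(\tau/2) \geq \frac{\int (g_{\tau/2}^2 - g_{\tau/2})}{\Theta_\lat(\tau)} \geq 0 \; .
\]
We will bound $H(\tau/10)$ from both sides.

For the lower bound, combine Eq.~\eqref{eq:periodization} with the identity
\[
  \gamma_{2t}(\vec{z})\,\gamma_{2(\tau-t)}(\vec{z}-\vec{w}) = \gamma_{2\tau}(\vec{w})\,\gamma_{\beta}(\vec{z} - t\vec{w}/\tau) \; ,
  \qquad \beta := 2t(\tau-t)/\tau \; .
\]
This shows that $\mu_t$ is a mixture of Gaussians with covariance $\beta I$, reduced modulo $2\pi\lat^*$. Eq.~\eqref{eq:hessian} holds for each of them, and therefore also for the mixture. For $\tau/10 \leq t \leq \tau/2$ we have $\beta \geq 0.18\tau$. Taking $F = u_t$, we obtain
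\[
  J'(t) \leq -2\big(1 - O(e^{-0.012\tau})\big) J(t) \; .
\]
Since $\tau e^{-0.012\tau} = O(e^{-\tau/90})$, it follows that $J(t) \geq (1 - O(e^{-\tau/90}))\, e^{\tau-2t}\, V_\lat(\tau)$ on this interval. Hence
\begin{equation}
\label{eq:H_lower}
  H(\tau/10) \geq \int_{\tau/10}^{\tau/2} J(t)\,dt \geq \big(1 - O(e^{-\tau/90})\big)\, \frac{e^{0.8\tau}}{2}\, V_\lat(\tau) \; .
\end{equation}

For the upper bound, set $t = \tau/10$. By Eq.~\eqref{eq:crude},
\[
  \mu_t \leq \Theta_\lat(0.9\tau)\, g_t \leq \exp(2ne^{-0.45\tau})\, g_t \; .
\]
Jensen's inequality and Claim~\ref{clm:herbst} then give, for every $\lambda > 0$,
\[
  H(t) \leq \frac{1}{\lambda}\log\int \mu_t\, g_t^\lambda \leq \frac{2ne^{-0.45\tau}}{\lambda} + \int g_t u_t + \frac{\lambda n}{2} \; .
\]
We choose $\lambda := 2e^{-0.225\tau}$ and apply Claim~\ref{clm:entropy} to get
\[
  H(\tau/10) \leq \big(1 + O(e^{-\tau/75})\big)\, ne^{-0.2\tau} + 2ne^{-0.225\tau} \leq \big(1 + O(e^{-\tau/90})\big)\, ne^{-0.2\tau} \; .
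\]
Comparing this with Eq.~\eqref{eq:H_lower} proves the theorem. \qed

\subsection{Counting points}

Integrating Theorem~\ref{thm:moment} from $\tau$ to $\infty$ shows that for $\tau \geq 1/2$,
\begin{equation}
\label{eq:log_theta}
  \log\Theta_\lat(\tau) \leq 2ne^{-\tau}\big(1 + O(e^{-\tau/90})\big) \; .
\end{equation}
For every $\tau > 0$ we have $\ball{k}{\lat} \leq e^{\tau k}\Theta_\lat(\tau)$. If $k \leq n$, the choice $\tau := \log(2n/k)$ gives Eq.~\eqref{eq:sharp}. Eq.~\eqref{eq:all_k} follows in this range because $\ball{k}{\Z^n} \geq 2^k\binom{n}{k} \geq (2n/k)^k$.

If $k > n$, we choose $\tau := n/k$. Then $\Theta_\lat(\tau) \leq \tau^{-n/2}\Theta_\lat(1)$ by Eq.~\eqref{eq:poisson}, so $\ball{k}{\lat} \leq e^{O(n)}(k/n)^{n/2}$. Counting the integer points of a cube gives $\ball{k}{\Z^n} \geq (2\floor{\sqrt{k/n}}+1)^n \geq (k/n)^{n/2}$, which completes the proof of Eq.~\eqref{eq:all_k}.

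\section{Proof of Theorem~\ref{thm:gaussian}}

Suppose first that $\tau \geq \pi$, and let $D(\tau) := \log\Theta_\lat(\tau) - \log\Theta_{\Z^n}(\tau)$. Since $V_{\Z^n}(\tau) = 2ne^{-\tau}(1 + O(e^{-\tau}))$, Theorem~\ref{thm:moment} gives $-D'(\tau) \leq O(ne^{-91\tau/90})$. Therefore
\begin{equation}
\label{eq:almost_monotone}
  D(\tau) \leq D(\tau') + O(ne^{-91\tau/90}) \qquad\text{for all } \tau' \geq \tau \; .
\end{equation}
Letting $\tau' \to \infty$ proves Eq.~\eqref{eq:gaussian_approx}.

For the exact inequality, recall that a unit vector in an integral lattice generates an orthogonal summand. So $\lat \cong \Z^{n-r} \oplus \lat'$, where $\lat' \subset \R^r$ has no unit vectors. The mass is multiplicative and $r \leq n$, so we may assume that $\lat$ itself has no unit vectors. By Eq.~\eqref{eq:log_theta}, $\Theta_\lat(\log(2n)) \leq C_1$ for a universal constant $C_1 \geq 1$. Put $x := ne^{-\tau}$ and $x_0 := 1/(8C_1)$. Every non-zero vector has squared length at least $2$, so if $x \leq x_0$, then
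\[
  \log\Theta_\lat(\tau) \leq \Theta_\lat(\tau) - 1 \leq C_1 e^{-2(\tau - \log(2n))} = 4C_1x^2 \leq x/2 \; .
\]
On the other hand, $\log\Theta_{\Z^n}(\tau) \geq n\log(1+2e^{-\tau}) \geq x$. Thus $D(\tau) \leq -x/2$ whenever $x \leq x_0$. If instead $x > x_0$, we apply Eq.~\eqref{eq:almost_monotone} with $\tau' := \log(n/x_0)$ and find
\[
  D(\tau) \leq -x_0/2 + O(ne^{-91\tau/90}) \; .
\]
As $0.99 > 90/91$, this is negative when $\tau \geq 0.99\log n + C$ for a large enough $C$.

Now suppose that $\tau < \pi$. The orthogonal sum of eight copies of $\lat$ is contained in a lattice $\mathcal{U} \subset \R^{8n}$ with $\mathcal{U} = \mathcal{U}^*$ (see Appendix~\ref{app:embedding}). By Eq.~\eqref{eq:poisson},
\[
  \Big(\frac{\Theta_\lat(\tau)}{\Theta_{\Z^n}(\tau)}\Big)^8 \leq \frac{\Theta_{\mathcal{U}}(\tau)}{\Theta_{\Z^{8n}}(\tau)} = \frac{\Theta_{\mathcal{U}}(\tau^*)}{\Theta_{\Z^{8n}}(\tau^*)} \; .
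\]
Both assertions follow from the previous case applied to $\mathcal{U}$, after increasing $C$. \qed

\section{Tight bounds for constant $k$}
\label{sec:constant_k}

In this section we prove Eq.~\eqref{eq:exact}. We fix $k$, take $n$ large, and allow implied constants to depend on $k$. Let $S$ be the set of vectors in $\lat$ with squared length $k$.

In $\Z^n$ one can count $S$ by revealing one non-zero coordinate at a time. A general lattice need not contain the partial vectors that arise in this way, so we use averages of subsets of $S$ in their place. Let $\eta := 1/(400k^4)$. A \emph{center} is either $\vec{0}$ or the mean $\vec{m}$ of a non-empty set $P \subseteq S$ such that
\begin{equation}
\label{eq:center}
  \E_{\vec{x} \in P}|\inner{\vec{x}-\vec{m},\vec{v}}| \leq \eta \qquad\text{whenever } \|\vec{v}\|^2 \leq k \; .
\end{equation}
Every element of $S$ is a center, and every center has squared length at most $k$. If $\vec{m}$ and $\vec{m}'$ come from $P$ and $P'$, then independent uniform $\vec{x} \in P$ and $\vec{x}' \in P'$ satisfy
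\[
  \E|\inner{\vec{x},\vec{x}'} - \inner{\vec{m},\vec{m}'}| \leq \E|\inner{\vec{x}-\vec{m},\vec{x}'}| + \E|\inner{\vec{m},\vec{x}'-\vec{m}'}| \leq 2\eta \; .
\]
So the inner product of any two centers lies within $2\eta$ of an integer, which we denote by $[\vec{m},\vec{m}']$.

We extend $[\cdot,\cdot]$ bilinearly to formal integer combinations of centers. The \emph{weight} of a combination is the sum of the absolute values of its coefficients. This integer-valued form has two useful properties.
\begin{enumerate}
  \item[(a)] If $\vec{v}$ has weight at most $10k^2$, then $[\vec{v},\vec{v}] \geq 0$. Indeed, $[\vec{v},\vec{v}]$ is an integer that differs from $\|\vec{v}\|^2$ by at most $2\eta(10k^2)^2 = 1/2$.
  \item[(b)] If $\vec{v}$ has weight at most $4$ and $[\vec{v},\vec{v}] = 0$, then $[\vec{v},\vec{c}] = 0$ for every center $\vec{c}$. Indeed, applying (a) to $k\vec{v} \pm \vec{c}$ gives $2k\,|[\vec{v},\vec{c}]| \leq [\vec{c},\vec{c}] \leq k$.
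\end{enumerate}
The \emph{level} of a center $\vec{m}$ is $[\vec{m},\vec{m}] \in \{0,\ldots,k\}$, and we put
\[
  S_{\vec{m}} := \{\vec{x} \in S : [\vec{x},\vec{m}] = [\vec{m},\vec{m}]\} \; .
\]
Two centers are \emph{equivalent} if $[\vec{m}-\vec{m}',\vec{m}-\vec{m}'] = 0$. By (b), equivalent centers pair identically with every center, so they have the same level and the same set $S_{\vec{m}}$.

\begin{claim}
\label{clm:cover}
Every $T \subseteq S$ can be covered by $O(\log n)$ sets $S_{\vec{m}}$, where each $\vec{m}$ is a center in the convex hull of $T$.
\end{claim}

\begin{proof}
Assume that $T$ is non-empty, and let $\Lambda := k/\eta^2$. Choose a non-empty $P \subseteq T$, with mean $\vec{m}$, that maximizes $\log|P| + \Lambda\|\vec{m}\|^2$. Then $|P| \geq e^{-\Lambda k}|T|$.

To verify Eq.~\eqref{eq:center}, split $P$ into two parts according to whether $\inner{\vec{x}-\vec{m},\vec{v}}$ is positive. If one part is empty, then all of these inner products vanish. Otherwise, let the parts have proportions $p_1, p_2$ and means $\vec{m}_1, \vec{m}_2$. Maximality gives $\Lambda(\|\vec{m}_i\|^2 - \|\vec{m}\|^2) \leq \log(1/p_i)$. Averaging over $i$ gives $\sum_i p_i\|\vec{m}_i-\vec{m}\|^2 \leq 1/\Lambda$, and therefore
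\[
  \E_{\vec{x} \in P}|\inner{\vec{x}-\vec{m},\vec{v}}| = \sum_i p_i\,|\inner{\vec{m}_i-\vec{m},\vec{v}}| \leq \sqrt{k/\Lambda} = \eta \; .
\]
So $\vec{m}$ is a center. By Markov's inequality with $\vec{v} = \vec{m}$, at least half of the points $\vec{x} \in P$ satisfy $|\inner{\vec{x},\vec{m}} - \|\vec{m}\|^2| \leq 2\eta$, and these lie in $S_{\vec{m}}$. We have covered a constant fraction of $T$, and we repeat with the remainder. The process stops after $O(\log n)$ steps because $|S| \leq n^{O(1)}$ by Eq.~\eqref{eq:RS}.
\end{proof}

Let $M_j$ be the largest size of $S_{\vec{m}}$ over all centers of level $j$, with $M_j := 0$ if there are none.

\begin{claim}
\label{clm:recursion}
We have $M_k \leq 1$, and for $0 \leq j < k$,
\[
  M_j \leq \frac{2(n+1)}{k-j}\, M_{j+1} + O(n\log n)\cdot\max_{i \geq j+2} M_i \; .
\]
\end{claim}

\begin{proof}
If $\vec{m}$ has level $k$, then all points of $S_{\vec{m}}$ are equivalent to $\vec{m}$. They are thus equivalent to each other, and hence equal.

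Now let $\vec{m}$ have level $j < k$, with $S_{\vec{m}}$ non-empty. The symmetric matrix $(\inner{\vec{x},\vec{y}} - j)_{\vec{x},\vec{y} \in S_{\vec{m}}}$ has rank at most $n+1$ and trace $(k-j)|S_{\vec{m}}|$. The sum of the squares of its entries is at least the squared trace divided by the rank. So some $\vec{y} \in S_{\vec{m}}$ satisfies
\begin{equation}
\label{eq:rank}
  \sum_{\vec{x} \in S_{\vec{m}}} (\inner{\vec{x},\vec{y}} - j)^2 \geq \frac{(k-j)^2}{n+1}\,|S_{\vec{m}}| \; .
\end{equation}

For each non-zero integer $\ell$ with $|\ell| \leq 2k$, apply Claim~\ref{clm:cover} to $T_\ell := \{\vec{x} \in S_{\vec{m}} : \inner{\vec{x},\vec{y}} = j+\ell\}$. By convexity, any center $\vec{m}'$ used for $T_\ell$ has $[\vec{m}',\vec{y}] = j+\ell$ and $[\vec{m}',\vec{m}] = j$. In particular $\vec{m}'$ is not equivalent to $\vec{m}$. Its level is $j + [\vec{m}'-\vec{m},\vec{m}'-\vec{m}]$, which is therefore at least $j+1$.

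Among the centers of level exactly $j+1$ that were used, pick one from each equivalence class. Call them $\vec{m}_1,\ldots,\vec{m}_s$, and set $\ell_i := [\vec{m}_i,\vec{y}] - j$. Then
\begin{equation}
\label{eq:covering_sum}
  \sum_{\vec{x} \in S_{\vec{m}}} (\inner{\vec{x},\vec{y}} - j)^2 \leq M_{j+1}\sum_{i=1}^s \ell_i^2 + O(\log n)\cdot\max_{i \geq j+2} M_i \; .
\end{equation}
By Eqs.~\eqref{eq:rank} and~\eqref{eq:covering_sum}, it remains to show that $\sum_i \ell_i^2 \leq 2(k-j)$.

The differences $\vec{p}_i := \vec{m}_i - \vec{m}$ satisfy $[\vec{p}_i,\vec{p}_i] = 1$ and $[\vec{p}_i,\vec{y}-\vec{m}] = \ell_i$. For $i \neq i'$, inequivalence and (a) give $[\vec{p}_i,\vec{p}_{i'}] \in \{0,-1\}$. If the value is $-1$, then (b) applied to $\vec{p}_i + \vec{p}_{i'}$ gives $\ell_i + \ell_{i'} = 0$. So $[\vec{p}_i,\vec{p}_{i'}] = 0$ whenever $\ell_i$ and $\ell_{i'}$ have the same sign. Let $I$ be any set of at most $k+1$ indices whose $\ell_i$ share a sign. The combination $\vec{v} := \vec{y} - \vec{m} - \sum_{i \in I}\ell_i\vec{p}_i$ has weight at most $2 + 4k(k+1) \leq 10k^2$, so
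\[
  0 \leq [\vec{v},\vec{v}] = k - j - \sum_{i \in I}\ell_i^2 \; .
\]
This forces $|I| \leq k$. We may therefore take $I$ to consist of all indices of one sign, and adding the two resulting inequalities finishes the proof.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:exact}]
It suffices to prove the first inequality, as the second follows by summation. Downward induction in Claim~\ref{clm:recursion} gives $M_j = O(n^{k-j})$. Since $S = S_{\vec{0}}$, iterating the claim gives
\[
  |S| \leq M_0 \leq \frac{(2n)^{k-1}}{k!}\, M_{k-1} + O(n^{k-1}\log n) \; .
\]
Suppose that $|S| \geq \sphere{k}{\Z^n}$, so that $|S| \geq (2n)^k/k! - O(n^{k-1})$. Then some center $\vec{m}$ of level $k-1$ has $|S_{\vec{m}}| \geq 2n - O(\log n)$.

Every $\vec{x} \in S_{\vec{m}}$ has $[\vec{x}-\vec{m},\vec{x}-\vec{m}] = 1$. By (a), distinct $\vec{x},\vec{y} \in S_{\vec{m}}$ have $[\vec{x}-\vec{m},\vec{y}-\vec{m}] \in \{0,-1\}$, which means that $\|\vec{x}-\vec{y}\|^2 \in \{2,4\}$. In the second case we call them \emph{opposite}. For an opposite pair, (b) applied to $\vec{x}+\vec{y}-2\vec{m}$ shows that all other points of $S_{\vec{m}}$ are at squared distance $2$ from both. So the opposite pairs are disjoint. Let $d$ be their number. Deleting one point from each pair leaves an equidistant set, which has at most $n+1$ points. Hence $d \geq n - O(\log n)$.

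The $2d$ paired points have the same distances as the vertices of a regular cross-polytope. Taking differences, we find orthonormal $\vec{e}_1,\ldots,\vec{e}_d \in \R^n$ with $\vec{e}_i \pm \vec{e}_{i'} \in \lat$ for all $i,i'$. For each $\vec{x} \in S$, the numbers $\inner{\vec{x},\vec{e}_i}$ then lie either all in $\Z$ or all in $\Z + 1/2$. The latter would give $k \geq d/4$, which is false for large $n$.

Thus $S$ and the $\vec{e}_i$ generate an integral lattice. Write it as $\Z^{n-r} \oplus \lat'$, where $\lat' \subset \R^r$ has no unit vectors and $r \leq n-d = O(\log n)$. Applying Eq.~\eqref{eq:RS} to $\lat'$, we get
\[
  |S| \leq \sphere{k}{\Z^{n-r}} + \sum_{i=2}^k \sphere{i}{\lat'}\,\sphere{k-i}{\Z^{n-r}} = \sphere{k}{\Z^{n-r}} + o(n^{k-1}) \; .
\]
If $r \geq 1$, then $\sphere{k}{\Z^{n-r}} \leq \sphere{k}{\Z^n} - 2\sphere{k-1}{\Z^{n-1}} \leq \sphere{k}{\Z^n} - \Omega(n^{k-1})$, contradicting our assumption on $|S|$. So $r = 0$, and $S$ lies in an isometric copy of $\Z^n$. This gives $|S| \leq \sphere{k}{\Z^n}$.
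\end{proof}

\section{Open questions}

The main remaining question is whether $\Theta_\lat(\tau) \leq \Theta_{\Z^n}(\tau)$ for all $\tau$. Theorem~\ref{thm:gaussian} leaves open the range $\pi \leq \tau^* < 0.99\log n + C$. By Appendix~\ref{app:embedding}, it is enough to treat unimodular lattices and $\tau \geq \pi$. Our argument would need a new idea even for large constant $\tau$, because the error term of Lemma~\ref{lem:poincare} is incurred for $\Z^n$ as well.

Two other questions concern point counting. The threshold $n_0(k)$ produced by our proof is exponential in a power of $k$, and we do not know whether a polynomial suffices. We also do not know whether Eq.~\eqref{eq:sharp} extends to all lattices whose sublattices have determinant at least one.

\appendix

\section{Embedding in a unimodular lattice}
\label{app:embedding}

For completeness, we prove the embedding used for Theorem~\ref{thm:gaussian}. The construction is standard, and it is the lattice form of Zarhin's trick for abelian varieties.

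\begin{claim}
If $\lat \subset \R^n$ is a full-rank integral lattice, then $\lat^8$ is contained in a lattice $\mathcal{U} \subset \R^{8n}$ with $\mathcal{U} = \mathcal{U}^*$.
\end{claim}

\begin{proof}
Let $d := |\lat^*/\lat|$, so that $d\lat^* \subseteq \lat$. Write $d-1$ as a sum of four squares. Multiplication by the corresponding quaternion is a $4 \times 4$ integer matrix $Q$ with $Q^TQ = (d-1)I$. Let $Q$ act on $(\R^n)^4$, and define
\[
  \mathcal{U} := \{(\vec{x},\, Q\vec{x}+\vec{y}) : \vec{x} \in (\lat^*)^4,\ \vec{y} \in \lat^4\} \; .
\]
This lattice contains $\lat^8$, and its determinant is $\det(\lat^*)^4\det(\lat)^4 = 1$. The inner product of two of its vectors is
\[
  d\inner{\vec{x},\vec{x}'} + \inner{Q\vec{x},\vec{y}'} + \inner{\vec{y},Q\vec{x}'} + \inner{\vec{y},\vec{y}'} \; ,
\]
and each term is an integer. An integral lattice of determinant one equals its dual.
\end{proof}

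\begin{thebibliography}{BDKS18}

\bibitem[BE85]{BE85}
D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Mathematics 1123, Springer, 1985.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}.
Springer, 2014.

\bibitem[BDKS18]{BDKS18}
I.~Balla, F.~Dr\"axler, P.~Keevash, and B.~Sudakov.
Equiangular lines and spherical codes in Euclidean space.
\emph{Inventiones Mathematicae}, 211, 2018.

\bibitem[DGS75]{DGS75}
P.~Delsarte, J.~M. Goethals, and J.~J. Seidel.
Bounds for systems of lines, and Jacobi polynomials.
\emph{Philips Research Reports}, 30, 1975.

\bibitem[Eld20]{Eld20}
R.~Eldan.
Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation.
\emph{Probability Theory and Related Fields}, 176, 2020.

\bibitem[Gro75]{Gro75}
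L.~Gross.
Logarithmic Sobolev inequalities.
\emph{American Journal of Mathematics}, 97, 1975.

\bibitem[Kom26a]{Kom26a}
S.~D. Kominers.
Equality in a reverse Minkowski shell bound for integral lattices via spherical designs.
arXiv:2605.25126, 2026.

\bibitem[Kom26b]{Kom26b}
S.~D. Kominers.
A sharp reverse Minkowski inequality for the Gaussian mass of integral unimodular lattices through rank 32.
arXiv:2606.01347, 2026.

\bibitem[Kom26c]{Kom26c}
S.~D. Kominers.
Majorization and Gaussian-mass maximality for Construction-A lattices from binary self-dual codes.
arXiv:2606.03482, 2026.

\bibitem[Leh13]{Leh13}
J.~Lehec.
Representation formula for the entropy and functional inequalities.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 49, 2013.

\bibitem[LRR26]{LRR26}
B.~Letwin, V.~Reis, and T.~Rothvoss.
Strongly log-concave measures and lattices.
arXiv:2610.29238, 2026.

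\bibitem[RS24]{RS24}
O.~Regev and N.~Stephens-Davidowitz.
A reverse Minkowski theorem.
\emph{Annals of Mathematics}, 199:1--49, 2024.

\bibitem[RS26]{RS26}
O.~Regev and N.~Stephens-Davidowitz.
A simple proof of a reverse Minkowski theorem for integral lattices.
\emph{Journal of Number Theory}, 279:256--266, 2026. arXiv:2306.03697.

\bibitem[Sch42]{Sch42}
I.~J. Schoenberg.
Positive definite functions on spheres.
\emph{Duke Mathematical Journal}, 9, 1942.

\bibitem[SDS26]{SDS26}
M.~Shi, X.~Dai, and P.~Sol\'e.
Gaussian mass inequalities for lattices.
arXiv:2611.19749, 2026.

\end{thebibliography}

\end{document}
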